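\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\diver}{div}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[A short proof of a strict Neumann--Dirichlet inequality]{A short proof of the strict Neumann--Dirichlet eigenvalue inequality on simply connected planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rohleder recently proved that a bounded, simply connected Lipschitz domain in the plane has at least $k+2$ Neumann eigenvalues strictly below its $k$-th Dirichlet eigenvalue. We give a short, self-contained proof based on integration by parts and linear algebra. It uses neither boundary traces nor unique continuation, and it applies to every bounded, simply connected planar domain with discrete Neumann spectrum.
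\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega \subset \R^2$ be a bounded domain for which $H^1(\Omega)$ is compactly embedded in $L^2(\Omega)$; every bounded Lipschitz domain has this property. Then the Neumann Laplacian $-\Delta_{\rm N}$ and the Dirichlet Laplacian $-\Delta_{\rm D}$ on $\Omega$ have discrete spectra, which we list with multiplicities as
\begin{align*}
 0 = \mu_1 < \mu_2 \leq \mu_3 \leq \dots \qquad \text{and} \qquad 0 < \lambda_1 < \lambda_2 \leq \lambda_3 \leq \dots,
\end{align*}
respectively. This note contains an elementary proof of the following result.

\begin{theorem}\label{thm:main}
Let $\Omega \subset \R^2$ be a bounded, simply connected domain which is Lipschitz or, more generally, for which $H^1(\Omega)$ is compactly embedded in $L^2(\Omega)$. Then
\begin{align}\label{eq:main}
 \mu_{k+2} < \lambda_k \qquad \text{for every } k \in \N.
\end{align}
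\end{theorem}

For Lipschitz domains the theorem is due to Rohleder \cite{R26}. It builds on his paper \cite{R25}, where $\mu_{k+2} \leq \lambda_k$ is obtained from a self-adjoint operator on vector fields whose spectrum combines the Dirichlet and the positive Neumann eigenvalues. To exclude equality, \cite{R26} establishes $H^2$-regularity of certain eigenfunctions and studies their normal derivatives, using unique continuation from open parts of the boundary and a geometric lemma on the normal field of a Lipschitz domain.

We keep the test fields of \cite{R25}, whose components are combinations of Dirichlet eigenfunctions, as well as the Helmholtz decomposition, but we replace the operator by one identity obtained by completing squares. The main simplification concerns strictness. If \eqref{eq:main} fails, then the curl of certain test fields lies in the Dirichlet eigenspace of $\lambda_k$ and is also orthogonal to it. The curl therefore vanishes throughout $\Omega$, and no analysis on the boundary is needed. Remark~\ref{rem:credit} describes the origin of the individual ingredients.

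Inequality \eqref{eq:main} goes back to Payne \cite{P55} in the smooth convex case, and Levine and Weinberger \cite{LW86} proved $\mu_{k+d} < \lambda_k$ for smooth convex domains in $\R^d$. Without convexity, $\mu_{k+1} < \lambda_k$ holds in every dimension $d \geq 2$ by the work of Friedlander \cite{F91} and Filonov \cite{F04}; the compact embedding is also the regularity assumption of \cite{F04}. It is conjectured that $\mu_{k+d} \leq \lambda_k$ holds in general, see \cite[Conjecture 3.2.42]{LMP}. For $k = 1$, Tang and Zhang \cite{TZ26} proved \eqref{eq:main} on planar Lipschitz domains of any connectivity; see \cite{F26} for higher dimensions.

\section{Preliminaries}

From now on $\Omega$ is as in Theorem~\ref{thm:main}. Functions are complex-valued, and $(\cdot,\cdot)$ and $\|\cdot\|$ denote the inner product and the norm of both $L^2(\Omega)$ and $L^2(\Omega)^2$. We fix orthonormal bases $(\psi_j)$ and $(\varphi_j)$ of $L^2(\Omega)$ with $-\Delta_{\rm N} \psi_j = \mu_j \psi_j$ and $-\Delta_{\rm D} \varphi_j = \lambda_j \varphi_j$; the function $\psi_1$ is constant. For $\lambda > 0$ and $f \in H^1(\Omega)$ put
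\begin{align*}
 q_\lambda[f] := \|\nabla f\|^2 - \lambda \|f\|^2.
\end{align*}
By the spectral theorem,
\begin{align}
 q_\lambda[f] & = \sum_{j=1}^\infty (\mu_j - \lambda) |(f,\psi_j)|^2, \qquad f \in H^1(\Omega), \label{eq:expN} \\
 q_\lambda[f] & = \sum_{j=1}^\infty (\lambda_j - \lambda) |(f,\varphi_j)|^2, \qquad f \in H_0^1(\Omega). \label{eq:expD}
\end{align}

We write $\nabla^\perp f := (-\partial_2 f, \partial_1 f)^\top$, and $\omega(u) := \partial_1 u_2 - \partial_2 u_1$ is the curl of a field $u = (u_1,u_2)^\top$. For $u \in H_0^1(\Omega)^2$ and $f \in H^1(\Omega)$ we have
\begin{align}\label{eq:parts}
 (u, \nabla f) = -(\diver u, f), \qquad (u, \nabla^\perp f) = -(\omega(u), f),
\end{align}
and
\begin{align}\label{eq:divcurl}
 \|\diver u\|^2 + \|\omega(u)\|^2 = \|\nabla u_1\|^2 + \|\nabla u_2\|^2.
\end{align}
Indeed, by density we may take $u \in C_0^\infty(\Omega)^2$. Then \eqref{eq:parts} follows from the definition of weak derivatives, and the mixed terms in \eqref{eq:divcurl} cancel because two integrations by parts give $(\partial_1 u_1, \partial_2 u_2) = (\partial_2 u_1, \partial_1 u_2)$.

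Simple connectivity enters only through the classical Helmholtz decomposition. As it is usually stated for Lipschitz domains (see, e.g., \cite[Chapter I]{GR}), we include a proof.

\begin{lemma}\label{lem:Helmholtz}
One has the orthogonal decomposition
\begin{align*}
 L^2(\Omega)^2 = \nabla H^1(\Omega) \oplus \nabla^\perp H_0^1(\Omega).
\end{align*}
\end{lemma}

\begin{proof}
The two spaces are orthogonal: apply \eqref{eq:parts} to the divergence-free field $u = \nabla^\perp \varphi$ with $\varphi \in C_0^\infty(\Omega)$ and use density. They are closed by the Poincar\'e inequalities, that is, because $\mu_2 > 0$ and $\lambda_1 > 0$. Let $v$ be orthogonal to both. Treating real and imaginary parts separately, we may take $v$ real. Then $\diver v = \omega(v) = 0$ in the sense of distributions, so $v_1 - i v_2$ is holomorphic by Weyl's lemma. It has a primitive on the simply connected domain $\Omega$, whose real part $h$ satisfies $\nabla h = v$. Since $\arctan h \in H^1(\Omega)$,
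\begin{align*}
 0 = (v, \nabla \arctan h) = \int_\Omega \frac{|v|^2}{1 + h^2},
\end{align*}
and hence $v = 0$.
\end{proof}

Thus each $u \in L^2(\Omega)^2$ has a unique representation
\begin{align*}
 u = \nabla \psi + \nabla^\perp \varphi, \qquad \psi \in H^1(\Omega), \quad (\psi, \psi_1) = 0, \quad \varphi \in H_0^1(\Omega).
\end{align*}
We call $\psi$ and $\varphi$ the \emph{potentials} of $u$. They depend linearly on $u$.

\section{Proof of Theorem \ref{thm:main}}

The proof rests on three short statements. The first is the identity mentioned in the introduction.

\begin{lemma}\label{lem:identity}
Let $\lambda > 0$, and let $u \in H_0^1(\Omega)^2$ have the potentials $\psi$ and $\varphi$. Then
\begin{align}\label{eq:identity}
 q_\lambda[u_1] + q_\lambda[u_2] = \lambda q_\lambda[\psi] + \lambda q_\lambda[\varphi] + \|\diver u + \lambda \psi\|^2 + \|\omega(u) + \lambda \varphi\|^2.
\end{align}
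\end{lemma}

\begin{proof}
As $\nabla \psi$ and $\nabla^\perp \varphi$ are orthogonal, \eqref{eq:parts} gives $(\diver u, \psi) = -\|\nabla \psi\|^2$ and $(\omega(u), \varphi) = -\|\nabla \varphi\|^2$. Expanding the squares, we find
\begin{align*}
 \lambda q_\lambda[\psi] + \|\diver u + \lambda \psi\|^2 & = \|\diver u\|^2 - \lambda \|\nabla \psi\|^2, \\
 \lambda q_\lambda[\varphi] + \|\omega(u) + \lambda \varphi\|^2 & = \|\omega(u)\|^2 - \lambda \|\nabla \varphi\|^2.
\end{align*}
Add these equations and use \eqref{eq:divcurl} and $\|\nabla \psi\|^2 + \|\nabla \varphi\|^2 = \|u\|^2$.
\end{proof}

The second says that the derivatives of a Dirichlet eigenfunction are orthogonal to its eigenspace.

\begin{lemma}\label{lem:orthogonal}
If $f, g \in \ker(-\Delta_{\rm D} - \lambda)$, then $(\partial_l f, g) = 0$ for $l = 1, 2$.
\end{lemma}

\begin{proof}
The functions $x_l f$ and $x_l g$ belong to $H_0^1(\Omega)$, so the weak eigenvalue equations for $f$ and $g$ yield
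\begin{align*}
 \big(\nabla f, \nabla (x_l g)\big) = \lambda (f, x_l g) = \lambda (x_l f, g) = \big(\nabla (x_l f), \nabla g\big).
\end{align*}
By the product rule this reduces to $(\partial_l f, g) = (f, \partial_l g)$. On the other hand, integration by parts gives $(\partial_l f, g) = -(f, \partial_l g)$.
\end{proof}

The third bounds the number of curl-free fields with components in a given space. It does not involve eigenfunctions.

\begin{proposition}\label{prop:count}
If $W \subset H_0^1(\Omega)$ is a subspace of finite dimension $p \geq 1$, then
\begin{align*}
 \dim \left\{ u \in W^2 : \omega(u) = 0 \right\} \leq p - 1.
\end{align*}
\end{proposition}

\begin{proof}
Suppose that $V \subset W^2$ is a $p$-dimensional space of curl-free fields. Choose bases of $V$ and $W$, and let $M_l$ be the $p \times p$ matrix of the map $V \to W$, $u \mapsto u_l$. The polynomial $\det(a M_1 + b M_2)$ is homogeneous of degree $p \geq 1$, so it vanishes at some $(a,b) \in \C^2 \setminus \{0\}$. Hence $a u_1 + b u_2 = 0$ for some non-zero $u \in V$. This means that $u = (-b f, a f)^\top$ for some non-zero $f \in W$, and therefore
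\begin{align*}
 a \, \partial_1 f + b \, \partial_2 f = \omega(u) = 0.
\end{align*}
As $f \in H_0^1(\Omega)$, its extension by zero lies in $H^1(\R^2)$ and satisfies the same equation on $\R^2$. Taking Fourier transforms gives $(a \xi_1 + b \xi_2) \widehat f(\xi) = 0$. The first factor is non-zero for almost every $\xi \in \R^2$, so $f = 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $k \in \N$, put $\lambda := \lambda_k$, and suppose that $\mu_{k+2} \geq \lambda$. Let
\begin{align*}
 E := \spann\{\varphi_1, \dots, \varphi_k\}, \qquad K := \ker(-\Delta_{\rm D} - \lambda), \qquad W := E \cap K.
\end{align*}
Then $p := \dim W \geq 1$, and $\lambda_j < \lambda$ holds exactly for $j \leq k - p$. Let $U$ be the space of all $u \in E^2$ whose potentials satisfy
\begin{align*}
 (\psi, \psi_j) = 0 \quad \text{for } 2 \leq j \leq k+1, \qquad (\varphi, \varphi_j) = 0 \quad \text{for } 1 \leq j \leq k - p.
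\end{align*}
These are $2k - p$ linear conditions on a space of dimension $2k$, so
\begin{align}\label{eq:dimU}
 \dim U \geq p.
\end{align}

Let $u \in U$. Since $\psi$ is orthogonal to $\psi_1, \dots, \psi_{k+1}$ and $\mu_{k+2} \geq \lambda$, formula \eqref{eq:expN} gives $q_\lambda[\psi] \geq 0$. Formula \eqref{eq:expD} gives $q_\lambda[\varphi] \geq 0$, with equality only if $\varphi \in K$. It also gives $q_\lambda[u_l] \leq 0$ for $l = 1, 2$, with equality only if $u_l \in W$. Hence all six terms in \eqref{eq:identity} vanish, and we conclude that
\begin{align*}
 u \in W^2 \qquad \text{and} \qquad \omega(u) = -\lambda \varphi \in K.
\end{align*}
But $\omega(u) = \partial_1 u_2 - \partial_2 u_1$ is orthogonal to $K$ by Lemma~\ref{lem:orthogonal}, so $\omega(u) = 0$. Thus $U$ consists of curl-free fields in $W^2$, and Proposition~\ref{prop:count} yields $\dim U \leq p - 1$. This contradicts \eqref{eq:dimU}.
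\end{proof}

\begin{remark}\label{rem:credit}
The combination of the test space $E^2$ with \eqref{eq:divcurl} and the Helmholtz decomposition is taken from \cite{R25}. The idea of deducing strictness from a bound $p - 1$ on the dimension of an exceptional subspace of $W^2$ comes from \cite[Proposition 3.4]{R26}. The last step in the proof of that proposition uses a complex eigenvalue of a linear map on normal derivatives, and the determinant in Proposition~\ref{prop:count} is the same device applied to the components themselves. Tang and Zhang \cite{TZ26} also work with pairs of potentials, and they exclude equality for $k = 1$ by showing that a directional derivative of $\varphi_1$ would vanish; this corresponds to the case $p = 1$ of Proposition~\ref{prop:count}. Lemma~\ref{lem:orthogonal} is a standard commutator relation from the theory of universal eigenvalue inequalities, cf.\ \cite[Lemma 2.1]{LP02}. Its use here, to pass from $\omega(u) \in K$ to $\omega(u) = 0$, is what removes the boundary analysis of \cite{R26} and with it the Lipschitz assumption.
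\end{remark}

\begin{thebibliography}{99}

\bibitem{F04}
N.~Filonov, \emph{On an inequality between Dirichlet and Neumann eigenvalues for the Laplace operator}, Algebra i Analiz 16 (2004), no.~2, 172--176; English translation in St.\ Petersburg Math.\ J.\ 16 (2005), 413--416.

\bibitem{F26}
N.~Filonov, \emph{On the inequality $\mu_3 < \lambda_1$ for the eigenvalues of the Laplace operator}, preprint (2026), arXiv:2610.13180.

\bibitem{F91}
L.~Friedlander, \emph{Some inequalities between Dirichlet and Neumann eigenvalues}, Arch.\ Ration.\ Mech.\ Anal.\ 116 (1991), 153--160.

\bibitem{GR}
V.~Girault and P.-A.~Raviart, \emph{Finite Element Methods for Navier--Stokes Equations}, Springer, Berlin, 1986.

\bibitem{LW86}
H.~A.~Levine and H.~F.~Weinberger, \emph{Inequalities between Dirichlet and Neumann eigenvalues}, Arch.\ Ration.\ Mech.\ Anal.\ 94 (1986), 193--208.

\bibitem{LMP}
M.~Levitin, D.~Mangoubi, and I.~Polterovich, \emph{Topics in Spectral Geometry}, Graduate Studies in Mathematics 237, American Mathematical Society, Providence, RI, 2023.

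\bibitem{LP02}
M.~Levitin and L.~Parnovski, \emph{Commutators, spectral trace identities, and universal estimates for eigenvalues}, J.\ Funct.\ Anal.\ 192 (2002), 425--445; arXiv:math/0102144.

\bibitem{P55}
L.~E.~Payne, \emph{Inequalities for eigenvalues of membranes and plates}, J.\ Ration.\ Mech.\ Anal.\ 4 (1955), 517--529.

\bibitem{R25}
J.~Rohleder, \emph{Inequalities between Neumann and Dirichlet Laplacian eigenvalues on planar domains}, Math.\ Ann.\ 392 (2025), 5553--5571.

\bibitem{R26}
J.~Rohleder, \emph{A strict Neumann--Dirichlet eigenvalue inequality on planar domains}, preprint (2026), arXiv:2611.31134.

\bibitem{TZ26}
Q.~Tang and H.~Zhang, \emph{Neumann--Dirichlet eigenvalue comparison at the first Dirichlet threshold in the plane}, preprint (2026), arXiv:2609.05893.

\end{thebibliography}

\end{document}
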